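\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\mmod}[1]{\,\,(\text{mod}\,\,#1)}
\newcommand{\sums}{\sideset{}{^*}\sum}
\def\calA{{\mathcal A}}\def\calD{{\mathcal D}}\def\calS{{\mathcal S}}
\def\calT{{\mathcal T}}\def\calU{{\mathcal U}}\def\calZ{{\mathcal Z}}
\def\bfk{{\mathbf k}}\def\bfl{{\mathbf l}}\def\bfx{{\mathbf x}}
\def\dbN{{\mathbb N}}\def\dbR{{\mathbb R}}\def\dbZ{{\mathbb Z}}
\def\grS{{\mathfrak S}}\def\eps{\varepsilon}
\def\le{\leqslant}\def\ge{\geqslant}\def\d{{\,{\rm d}}}

\begin{document}
\title[Exceptional sets for microsquares]{On Linnik's Conjecture:\\ exceptional sets for microsquares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Consider the integers in $(X/2,X]$, neither divisible by $4$ nor congruent to $7$ modulo $8$, which are not the sum of three positive squares, one of them at most $Y^2$. We show that they number $O(X(Y/\sqrt{\log X})^{\eps-1})$ throughout the range $\sqrt{\log X}\le Y\le \sqrt X$, improving both the bound and the range in a theorem of Wooley. When $Y=(\log X)^\theta$ with $\frac12<\theta<1$, we go beyond this second moment bound by a power of $\log X$. In particular, there are only $O(X(\log X)^{-1/6})$ exceptions as soon as $\theta$ exceeds the critical exponent $\frac12$.
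\end{abstract}
\maketitle

\section{Introduction}
Call a natural number $n$ \emph{eligible} when $4\nmid n$ and $n\not\equiv 7\mmod 8$. For such $n$, the three squares theorem supplies an integral solution of the equation
\begin{equation}\label{1.1}
n=x_1^2+x_2^2+x_3^2,
\end{equation}
and Linnik \cite{Lin} conjectured that when $n$ is also odd, squarefree and large, one may take $|x_3|\le n^\eps$. Following Wooley \cite{Woo}, let $R(n;Y)$ count the solutions $\bfx\in\dbN^3$ of \eqref{1.1} with $x_3\le Y$, and let $E(X;Y)$ count the eligible $n\in (X/2,X]$ with $R(n;Y)=0$. The main theorem of \cite{Woo} is the estimate
\begin{equation}\label{1.2}
E(X;Y)\ll XY^{-1}(\log X)(\log\log X)^2,
\end{equation}
valid for $(\log X)(\log\log X)^2\le Y\le (\log X)^{1+\delta}$ with $\delta<\frac16$. Since the sums of two squares have density of order $(\log X)^{-1/2}$, the natural parameter in this problem is
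$$\lambda=Y/\sqrt{\log X}.$$
Sun and Zhao \cite{SZ} have recently shown that $E(X;Y)=o(X)$ when $\lambda\to\infty$, and that $E(X;Y)\gg X$ when $\lambda$ is bounded. Their theorem provides no rate of decay. Our first conclusion provides one for every relevant value of $Y$.

\begin{theorem}\label{t1}
Whenever $(\log X)^{1/2}\le Y\le X^{1/2}$, one has $E(X;Y)\ll X\lambda^{\eps-1}$. If in addition $Y\le(\log X)^2$, then $E(X;Y)\ll X\lambda^{-1}(\log 2\lambda)^2$.
\end{theorem}

In the range of \eqref{1.2} this saves a factor $\sqrt{\log X}$. The bound $X/\lambda$ is the natural limit of a second moment argument, for the diagonal terms are already of this size whatever weight is placed on the sums of two squares. Our main conclusion passes this limit.

\begin{theorem}\label{t2}
Let $\delta>0$. Then whenever $(\log X)^{1/2+\delta}\le Y\le \log X$, one has
$$E(X;Y)\ll XY^{-2/3}(\log X)^{1/6+\eps}.$$
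\end{theorem}

At $Y=(\log X)^{1/2+\delta}$ the second moment saves only $(\log X)^\delta$, whereas Theorem \ref{t2} saves more than $(\log X)^{1/6}$, however small $\delta$ may be. A sum over dyadic intervals gives the following.

\begin{corollary}\label{c1}
Let $\delta>0$. Then for all but $O(X(\log X)^{-1/6})$ eligible $n\le X$, the equation \eqref{1.1} has a solution $\bfx\in\dbN^3$ with $x_3\le(\log n)^{1/2+\delta}$.
\end{corollary}

This exceptional set is smaller than any supplied by \eqref{1.2}, even with $Y$ close to $(\log X)^{7/6}$. By \cite{SZ}, the corollary fails for $\delta=0$. The uniformity of Theorem \ref{t1}, meanwhile, determines the low moments of the least microsquare.

\begin{corollary}\label{c2}
For eligible $n$, let $z(n)$ be the least value of $|x_3|$ among the integral solutions of \eqref{1.1}. Then for fixed $\gamma\in(0,1)$, the sum of $z(n)^\gamma$ over the eligible $n\le X$ has exact order $X(\log X)^{\gamma/2}$.
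\end{corollary}

We do not claim that either theorem is sharp. A random model suggests that $E(X;Y)/X$ decays almost exponentially in $\lambda$, and we fall well short of this. For $Y\ge\log X$ we are unable to pass the bound $X/\lambda$, and Linnik's conjecture itself remains open. For individual integers, Humphries and Radziwi{\l}{\l} \cite{HR} obtain $|x_3|\le n^{4/9+\eps}$ when $n\equiv 3\mmod 8$ is large and squarefree.

We prove Theorem \ref{t1} in \S\S3--6. As in \cite{SZ}, the sums of two squares carry a weight of the kind introduced by Hooley \cite{Hoo}, though we design ours so that its singular series is known exactly. For Theorem \ref{t2} one would like to compute higher moments, but the correlations required are not available to us. We use instead an upper bound sieve of unbounded dimension. A random sampling argument shows that the large values of a minor arc contribution in a short interval can be located from a small set of sums of two squares. There are few such sets, and the sieve disposes of all of them at once. This step, in \S\S7 and 8, draws on Maurey's empirical method \cite{Pis} and the fingerprints of Kleitman and Winston \cite{KW}.

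Any statement containing $\eps$ is asserted for all small $\eps>0$, and implicit constants may depend on $\eps$ and $\delta$. The letter $p$ denotes a prime. We write $e(z)=e^{2\pi iz}$, and use $\sum^*_a$ for a sum over the reduced residues modulo $q$.

\section{Preliminary manoeuvres}
Let $X$ be large. We may suppose that $Y$ is an integer and that $\lambda\ge 8$. Put
$$L=\log X,\quad \rho=L^{-1/2},\quad N=Y^2\quad\text{and}\quad P=[X^{1/2}].$$
Unless otherwise indicated, a sum over $n$ runs over $(X/2,X]$. For functions on $\dbZ$ we write $\widehat K(\alpha)=\sum_xK(x)e(\alpha x)$ and $f*K(n)=\sum_xf(n-x)K(x)$, and norms refer to counting measure. A \emph{kernel} is a real function supported on $[1,N]\cap\dbZ$.

We use the large sieve inequality (see \cite[Chapter 7]{IK}) in two ways. First, when $I$ is an interval of $M$ integers, one has
\begin{equation}\label{ls1}
\sum_{n\in I}\Bigl|\sum_{q\le Q}\sums_ab(q,a)e(-an/q)\Bigr|^2\le (M+Q^2)\sum_{q\le Q}\sums_a|b(q,a)|^2.
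\end{equation}
Second, the dual inequality applied on dyadic ranges shows that for any kernel $K$,
\begin{equation}\label{ls2}
\sum_{Y<q\le Q}\sums_aq^{-2}|\widehat K(a/q)|^2\ll\|K\|_2^2\log Q.
\end{equation}

Next write
$$S(q,a)=\sum_{x=1}^qe(ax^2/q)\quad\text{and}\quad A(q;n)=\sums_aq^{-3}S(q,a)^3e(-an/q).$$
When $(a,q)=1$, the square $S(q,a)^2$ equals $q$, $0$, $-q$ or $2i^aq$, according as $q$ is $1$, $2$, $3$ or $0$ modulo $4$. Thus $A(q;n)\ll q^{-1/2}$. Moreover $A(q;n)$ is multiplicative in $q$ (see \cite[Lemma 2.11]{Vau}).

\begin{lemma}\label{local}
When $p$ is odd one has $\sum_{h\ge1}|A(p^h;n)|\le 1/p$. When $p\nmid 2n$ one has $A(p;n)=\bigl(\frac{-n}{p}\bigr)p^{-1}$, and $A(p^h;n)=0$ for $h\ge2$. When $n$ is eligible and $J\ge3$, one has $\sum_{h=0}^JA(2^h;n)\ge2^{-6}$.
\end{lemma}

\begin{proof}
The last two assertions are contained in \cite[Lemmata 3.4, 3.5 and 3.7]{Woo}. The same source shows that when $p$ is odd and $p^\nu\|n$, the only non-zero terms with $h\ge 1$ are $A(p^{2l};n)=p^{-l}-p^{-l-1}$ for $1\le l\le\nu/2$, and $A(p^{\nu+1};n)$, which has modulus at most $p^{-[\nu/2]-1}$. The first assertion follows.
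\end{proof}

Fix a smooth function $v\ge0$, supported on $[\frac14,\frac12]$ and having integral $1$, and write $\widehat v(\gamma)=\int v(t)e(\gamma t)\d t$. We encode the microsquare by the kernel $\kappa$ which vanishes off the squares and satisfies
$$\kappa(z^2)=2zN^{-1}v(z^2/N)\quad(z\in\dbN).$$
Then $\|\kappa\|_\infty\ll Y^{-1}$ and $\|\kappa\|_2^2\ll Y^{-1}$. By \cite[Theorem 4.1]{Vau} and partial summation, for $(a,q)=1$ one has
\begin{equation}\label{kap}
\widehat\kappa(a/q+\beta)=q^{-1}S(q,a)\widehat v(N\beta)+O\bigl(Y^{-1}q^{1/2+\eps}(1+N|\beta|)^{1/2}\bigr).
\end{equation}

Let $r(m)$ be the number of $\bfx\in\dbZ^2$ with $|\bfx|^2=m$, and put
$$\Theta(z)=\sum_{m\ge0}r(m)e(mz),\qquad S(q,b;\bfk)=\sum_{\bfx\in(\dbZ/q\dbZ)^2}e((b|\bfx|^2+\bfk\cdot\bfx)/q).$$
Weyl differencing gives $|S(q,b;\bfk)|\le 2q(b,q)$. For $b\in\dbZ$ and $\text{Im}\,\zeta>0$, Poisson summation yields
\begin{equation}\label{poi}
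\Theta(b/q+\zeta)=\frac{i}{2\zeta q^2}\sum_{\bfk\in\dbZ^2}S(q,b;\bfk)e\Bigl(-\frac{|\bfk|^2}{4q^2\zeta}\Bigr).
\end{equation}

We apply this formula on the Farey dissection of order $P$ (see \cite[\S20.3]{IK}). The arc about $a/q$ consists of the points $a/q+\beta$ with $-1/(qq')<\beta\le1/(qq'')$, where $q',q''\in(P,P+q]$ and $aq'\equiv-aq''\equiv1\mmod q$. For fixed $q$ and $\beta$, this condition confines the inverse $\overline a$ to an interval modulo $q$. It holds for every $a$ when $|\beta|<1/(2qP)$, and for no $a$ when $|\beta|>1/(qX^{1/2})$. On such an arc we write
$$\zeta=\beta+i/X\quad\text{and}\quad\omega=q^2X|\zeta|^2,$$
so that $\omega\le2$. For $d\ge1$ we then have
\begin{equation}\label{dual}
\sum_{\bfk\ne{\mathbf 0}}\Bigl|e\Bigl(-\frac{|\bfk|^2}{4dq^2\zeta}\Bigr)\Bigr|=\sum_{\bfk\ne{\mathbf 0}}\exp\Bigl(-\frac{\pi|\bfk|^2}{2d\omega}\Bigr)\ll d\omega.
\end{equation}

\section{The weight function: moments}
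The mean square of $r(m)$ has order $L$, and our aim in this section is to replace $r$ by a weight whose mean square is $O(L^{1/2})$. Let $D=X^{1/100}$, and let $\calD$ be the set of squarefree numbers all of whose prime factors are $1$ modulo $4$. Fix a smooth function $F:\dbR\to[0,1]$, supported on $[-1,1]$ and equal to $1$ on $[0,\frac12]$. In the manner of Selberg's sieve, put
$$\xi_d=\mu(d)d\sum_{\substack{l\in\calD\\ d|l}}\frac1{\phi(l)}F\Bigl(\frac{\log l}{\log D}\Bigr)\quad\text{and}\quad f(m)=\frac1\pi\sum_{d|m}\xi_dr(m/d).$$
Then $\xi_d\ll L^2$, and $\xi_d=0$ unless $d\in\calD$ and $d\le D$. Every element of $\calD$ is a sum of two squares, and so $f$ is supported on the sums of two squares. Consequently
\begin{equation}\label{imp}
f*\kappa(n)\ne0\quad\Longrightarrow\quad R(n;Y)>0,
\end{equation}
except for the $O(YX^{1/2})$ integers $n\le X$ of the shape $x^2+z^2$ with $1\le z\le Y$.

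The behaviour of $f$ at a rational point $a/q$ will be described by
$$H(q)=\sum_d\xi_d\frac{(d,q)}{d}\quad\text{and}\quad c(q,a)=H(q)q^{-2}S(q,a)^2.$$
For $l\in\calD$, the sum $\sum_{d|l}\mu(d)(d,q)$ equals $\mu(l)\phi(l)$ when $l|q$, and vanishes otherwise. Hence
$$H(q)=\sum_{\substack{l\in\calD\\ l|q}}\mu(l)F\Bigl(\frac{\log l}{\log D}\Bigr).$$
In particular $H(q)\ll q^\eps$. When $q\le D^{1/2}$, moreover, one has $H(q)=0$ if $q$ has a prime factor congruent to $1$ modulo $4$, and $H(q)=1$ otherwise. We note also that for $d\in\calD$ and $(a,q)=1$,
\begin{equation}\label{gs}
S(q,ad)^2=(d,q)S(q,a)^2.
\end{equation}
Indeed, with $t=(d,q)$ one has $S(q,ad)=tS(q/t,ad/t)$, and $t\equiv d/t\equiv1\mmod4$.

\begin{lemma}\label{mom}
Let $j\in\dbN$ and $X\le x\le X^2$. Then $\sum_{1\le m\le x}|f(m)|^j\ll_jx\rho^{1-j}$.
\end{lemma}

\begin{proof}
We expand the cutoff as in \cite[Appendix D]{GT}. There is a Schwartz function $\psi$ with $e^tF(t)=\int\psi(u)e^{-iut}\d u$. Writing $s=(1+iu)/\log D$, we have $F(\log l/\log D)=\int\psi(u)l^{-s}\d u$. Thus, for $d\in\calD$,
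$$\xi_d=\int\psi(u)\Pi(s)\mu(d)\prod_{p|d}(1-\gamma_p)\d u,$$
where
$$\Pi(s)=\prod_{p\equiv1\,(4)}\Bigl(1+\frac{p^{-s}}{p-1}\Bigr)\ll L^{1/2}\quad\text{and}\quad\gamma_p=\frac{(p-1)(1-p^{-s})}{p-1+p^{-s}}.$$
It follows that $f(m)=4\pi^{-1}\int\psi(u)\Pi(s)f_s(m)\d u$ for $m\ge 1$. Here $f_s$ is multiplicative, with $f_s(p^h)=1+h\gamma_p$ when $p\equiv1\mmod4$, and $f_s(p^h)=r(p^h)/4$ otherwise. Since $|\gamma_p|\le3\min\{1,|s|\log p\}$, Mertens' estimates give
$$\sum_{p\le x}|f_s(p)|^jp^{-1}\le\tfrac12\log L+O_j(\log(2+|u|)).$$
Also $|f_s(p^h)|\le1+3h$, so the standard bound for non-negative multiplicative functions \cite[Theorem 2.14]{MV} shows that
$$\sum_{m\le x}|f_s(m)|^j\ll_j\frac x{\log x}\exp\Bigl(\sum_{p\le x}\frac{|f_s(p)|^j}p\Bigr)\ll_jx\rho(2+|u|)^{O_j(1)}.$$
Minkowski's inequality and the rapid decay of $\psi$ complete the proof.
\end{proof}

\section{The weight function: correlations}
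In this section and the next we suppose that $Y\le\exp(L^{1/2})$. Then $N\ll X^\eps$, and $|c(q,a)|\le2/q$ for $q\le N^3$. Write $g(m)=f(m)\exp(-2\pi m/X)$. Correlation formulae for $r(m)$ go back to Estermann \cite{Est}, and we derive the one that we need by Kloosterman's form of the circle method.

\begin{lemma}\label{cor}
When $1\le|h|\le N$, one has
$$\sum_mg(m+h)g(m)=\frac X{4\pi}\sum_{q\le P}\sums_a|c(q,a)|^2e(-ah/q)+O(X^{4/5}).$$
\end{lemma}

\begin{proof}
The left hand side is $\pi^{-2}\sum_{d_1,d_2}\xi_{d_1}\xi_{d_2}I(d_1,d_2)$, where, with $z=\alpha+i/X$,
$$I(d_1,d_2)=\int_0^1\Theta(d_1z)\overline{\Theta(d_2z)}e(-h\alpha)\d\alpha.$$
We dissect into Farey arcs, apply \eqref{poi} to both factors, and sum first over $a$. This leads to the sums
$$W=\sums_aS(q,ad_1;\bfk)\overline{S(q,ad_2;\bfl)}e((t\overline a-ha)/q)\quad(t\in\dbZ).$$
Write $q=q_1q_2$, where $q_1$ is the largest divisor of $q$ coprime to $2d_1d_2$. By the Chinese Remainder Theorem, $W$ is the product of sums of the same shape, with the same $h$, to the moduli $q_1$ and $q_2$. The second is trivially at most $4d_1d_2q_2^3$ in modulus. For $(b,q_1)=1$ one has
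$$S(q_1,b;\bfk)=(-1)^{(q_1-1)/2}q_1e(-\overline{4b}|\bfk|^2/q_1),$$
so the first is $q_1^2$ times a Kloosterman sum having $-h$ as one argument. By Weil's bound \cite[Corollary 11.12]{IK}, therefore,
\begin{equation}\label{weil}
W\ll d_1d_2|h|^{1/2}q^{3+\eps}q_1^{-1/2}.
\end{equation}
By completion, the same bound holds when $t=0$ and $\overline a$ is confined to an interval.

In view of \eqref{dual}, the terms of modulus $q$ with $(\bfk,\bfl)\ne({\mathbf 0},{\mathbf 0})$ contribute to $I(d_1,d_2)$ an amount
$$\ll|h|^{1/2}q^{\eps-1}q_1^{-1/2}\int_{|\beta|\le1/(qX^{1/2})}D^2\omega|\zeta|^{-2}\d\beta\ll D^2X^{1/2+\eps}q_1^{-1/2}.$$
In the remaining term we replace each arc by the whole real line. This affects only $|\beta|\ge1/(2qP)$, where $|\zeta|^{-2}$ has integral $O(qX^{1/2})$, and so by \eqref{weil} the error satisfies the same bound. Also
$$\sum_{q\le P}q_1^{-1/2}\ll\sum_{q_2}(P/q_2)^{1/2}\ll X^{1/4+\eps}.$$
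Since $\int_\dbR|\zeta|^{-2}\d\beta=\pi X$, we conclude from \eqref{gs} that
$$I(d_1,d_2)=\frac{\pi X}4\sum_{q\le P}\frac{(d_1,q)(d_2,q)}{d_1d_2q^4}\sums_a|S(q,a)|^4e(-ah/q)+O(D^2X^{3/4+\eps}).$$
The lemma follows on summing over $d_1$ and $d_2$, as $D^4X^{3/4}=X^{0.79}$.
\end{proof}

The singular series attached to $f$ is
$$\grS(n)=\sum_{q\le Y}H(q)A(q;n).$$
We formulate the mean square estimate for a general kernel, since it is needed twice.

\begin{lemma}\label{var}
Let $K$ be a kernel with $|\widehat K(a/q)-q^{-1}S(q,a)|\le\theta$ whenever $q\le Y$ and $(a,q)=1$. Then
$$\sum_n|f*K(n)-\grS(n)|^2\ll X\rho^{-1}\|K\|_2^2+X\theta^2\log Y.$$
\end{lemma}

\begin{proof}
Define a real function $f^\sharp$, vanishing for $m<0$, by
$$f^\sharp(m)=\sum_{q\le Y}\sums_ac(q,a)e(-am/q)\quad(m\ge0).$$
Put $g^\sharp(m)=f^\sharp(m)\exp(-2\pi m/X)$ and $g^\flat=g-g^\sharp$. For $q\le Y$ and $(a,q)=1$, we apply \eqref{poi} to $\Theta(ad/q+2id/X)$. The terms with $\bfk\ne{\mathbf 0}$ are negligible, and \eqref{gs} gives
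$$\sum_mf(m)\exp(-4\pi m/X)e(am/q)=\frac X{4\pi}c(q,a)+O(1).$$
On summing geometric series, one obtains the same formula for $f^\sharp$ with error $O(Y^3)$. We expand $g^\sharp(m)=\overline{g^\sharp(m)}$ and shift the variable of summation by $h$. For $|h|\le N$, it follows that each of $\sum_mg(m+h)g^\sharp(m)$ and $\sum_mg^\sharp(m+h)g^\sharp(m)$ equals
\begin{equation}\label{cross}
\frac X{4\pi}\sum_{q\le Y}\sums_a|c(q,a)|^2e(-ah/q)+O(X^{1/2}).
\end{equation}

We combine this with Lemma \ref{cor}. The modulus $|c(q,a)|$ is independent of $a$ and is $O(q^{\eps-1})$, and $|\sum_a^*e(-ah/q)|\le|h|$ for $h\ne0$. Thus the terms with $q>N^3$ contribute $O(X/N)$, and for $1\le|h|\le N$ we obtain
$$\sum_mg^\flat(m+h)g^\flat(m)=\frac X{4\pi}\sum_{Y<q\le N^3}\sums_a|c(q,a)|^2e(-ah/q)+O(X/N).$$
When $h=0$ both sides are $O(X\rho^{-1})$, by Lemma \ref{mom}, \eqref{cross} and the bound $\log Y\le\rho^{-1}$. Now put $K'(x)=K(x)\exp(-2\pi x/X)$. On opening the square and applying \eqref{ls2}, we find that
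\begin{align*}
\|g^\flat*K'\|_2^2&\ll X\sum_{Y<q\le N^3}\sums_aq^{-2}|\widehat{K'}(a/q)|^2+X\rho^{-1}\|K'\|_2^2+XN^{-1}\|K'\|_1^2\\
&\ll X\rho^{-1}\|K\|_2^2.
\end{align*}
But $g^\flat*K'(n)=\exp(-2\pi n/X)\,(f-f^\sharp)*K(n)$, and so $\sum_n|(f-f^\sharp)*K(n)|^2$ obeys the same bound. Finally,
$$f^\sharp*K(n)-\grS(n)=\sum_{q\le Y}\sums_ac(q,a)\bigl(\widehat K(a/q)-q^{-1}S(q,a)\bigr)e(-an/q),$$
and by \eqref{ls1} the sum of the squares of these quantities is $O(X\theta^2\log Y)$.
\end{proof}

\section{The singular series}
We bound $\grS(n)$ from below by comparison with a truncated product, as in \cite[\S4]{Woo}. Rankin's trick allows a much longer truncation than is used there.

\begin{lemma}\label{sing}
Let $8\le T\le Y$. Then $\grS(n)\gg(\log T)^{-1}$ for all eligible $n\in(X/2,X]$, with $O(XT^{-1}(\log T)^2)$ exceptions.
\end{lemma}

\begin{proof}
By Lemma \ref{local} and Mertens' formula, for eligible $n$ we have
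$$\prod_{\substack{p\le T\\ p\not\equiv1\,(4)}}\ \sum_{\substack{h\ge 0\\ p^h\le T}}A(p^h;n)\gg(\log T)^{-1}.$$
Expand the product as a sum of terms $A(q;n)$. Those with $q>X^{1/2}$ contribute in modulus at most
$$X^{-1/(2\log T)}\prod_{p\le T}\ \sum_{\substack{h\ge 0\\ p^h\le T}}p^{h/\log T}|A(p^h;n)|\ll\exp(-\tfrac12L^{1/2})(\log T)^3,$$
which is negligible. The sum of the remaining terms differs from $\grS(n)$ by $\sum_{T<q\le P}\eta_qA(q;n)$, with coefficients $\eta_q\in\{0,\pm1\}$ independent of $n$. By \eqref{ls1}, the sum over $n$ of the square of this difference is $O(X\sum_{q>T}q^{-2})=O(X/T)$. Chebyshev's inequality completes the proof.
\end{proof}

We can now establish Theorem \ref{t1} for $Y\le\exp(L^{1/2})$. By \eqref{kap}, Lemma \ref{var} applies to $\kappa$ with $\theta\ll Y^{\eps-1/2}$, whence
$$\sum_n|f*\kappa(n)-\grS(n)|^2\ll X(\lambda^{-1}+Y^{\eps-1}).$$
Taking $T=\lambda$ in Lemma \ref{sing} and recalling \eqref{imp}, we deduce that
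$$E(X;Y)\ll X(\lambda^{-1}+Y^{\eps-1})(\log\lambda)^2.$$
Here $Y^{\eps-1}\le\lambda^{\eps-1}$ in all cases, and $Y^{\eps-1}\le\lambda^{-1}$ when $Y\le L^2$. Both assertions of the theorem therefore hold in this range.

\section{Larger values of $Y$}
Suppose next that $\exp(L^{1/2})<Y\le X^{1/2}$. Now $L\ll Y^\eps$, so it suffices to show that $E(X;Y)\ll XY^{\eps-1}$, and we may work with $r(m)$ itself. Put $\grS_0(n)=\sum_{q\le P}A(q;n)$.

\begin{lemma}\label{var0}
One has $\sum_n|r*\kappa(n)-\pi\grS_0(n)|^2\ll XY^{\eps-1}$.
\end{lemma}

\begin{proof}
For $m\ge0$, put $r^\sharp(m)=\pi\sum_{q\le P}\sum_a^*q^{-2}S(q,a)^2e(-am/q)$. With $z=\alpha+i/X$, we have
\begin{equation}\label{6.1}
\sum_{m\ge0}r^\sharp(m)e(mz)=\pi\sum_{q\le P}\sums_a\frac{q^{-2}S(q,a)^2}{1-e(z-a/q)}.
\end{equation}
Let $\alpha$ lie on the Farey arc about $a/q$. By \eqref{poi} and \eqref{dual}, both $\Theta(z)$ and the corresponding term of \eqref{6.1} equal $iS(q,a)^2/(2\zeta q^2)+O(X^{1/2})$. The other fractions with denominator in $[V,2V)$ lie at distance at least $1/(4VP)$ from $\alpha$ modulo $1$, and are spaced at least $1/(4V^2)$ apart. They contribute $O(P+VL)$ to \eqref{6.1}. Summing dyadically, we see that \eqref{6.1} differs from $\Theta(z)$ by $O(X^{1/2}L)$, uniformly in $\alpha$. Parseval's identity, applied with the kernel $\kappa(x)\exp(-2\pi x/X)$, now gives
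$$\sum_n|(r-r^\sharp)*\kappa(n)|^2\ll XL^2\|\kappa\|_2^2\ll XY^{\eps-1}.$$

Since $\kappa$ is supported on $[1,X/2]$, it follows from \eqref{ls1} that
$$\sum_n|r^\sharp*\kappa(n)-\pi\grS_0(n)|^2\ll X\sum_{q\le P}\sums_aq^{-2}|\widehat\kappa(a/q)-q^{-1}S(q,a)|^2.$$
We use \eqref{kap} for $q\le Y$. For $q>Y$ we use \eqref{ls2} and the bound $|S(q,a)|^2\le2q$. The right hand side is then $O(XY^{\eps-1})$, as required.
\end{proof}

\begin{lemma}\label{sing0}
One has $\grS_0(n)\gg L^{-2}$ for all eligible $n\in(X/2,X]$, with $O(X^{1/2})$ exceptions.
\end{lemma}

\begin{proof}
Let $\chi=\bigl(\frac{-4n}{\cdot}\bigr)$, a non-principal character modulo $4n$, and define a multiplicative function $b$ by $A(q;n)=\sum_{kl=q}k^{-1}\chi(k)b(l)$. When $p|2n$ we have $b(p^h)=A(p^h;n)\ll p^{-h/2}$. When $p\nmid2n$, Lemma \ref{local} shows that $b(p^2)=-p^{-2}$, and that $b(p^h)=0$ for all other $h\ge1$. Hence, for eligible $n$,
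$$\sum_l|b(l)|l^{1/4}\ll X^\eps\quad\text{and}\quad\sum_lb(l)\gg\phi(n)/n\gg L^{-1}.$$
Burgess' bound $\sum_{k\le x}\chi(k)\ll x^{1/2}X^{3/16+\eps}$ (see \cite{Bur}) shows that for $x>0$,
$$\sum_{k>x}\frac{\chi(k)}k\ll\min\{L,x^{-1/2}X^{3/16+\eps}\}\ll x^{-1/4}X^{3/32+\eps}.$$
Taking $x=P/l$, we obtain
$$\grS_0(n)=\Bigl(\sum_{k\ge1}\frac{\chi(k)}k\Bigr)\Bigl(\sum_lb(l)\Bigr)+O(X^{\eps-1/32}).$$
By the theorems of Landau and Page \cite[Chapter 11]{MV}, the sum over $k$ is $\gg L^{-1}$ unless $\chi$ is induced by one particular primitive character, depending only on $X$. That character determines the squarefree part of $n$, and so accounts for $O(X^{1/2})$ values of $n$.
\end{proof}

If $R(n;Y)=0$, then every solution counted by $r*\kappa(n)$ has $x_1x_2=0$, so that $r*\kappa(n)\ll r(n)/Y$. Since $\sum_nr(n)^2\ll XL$, Lemma \ref{var0} shows that the sum of $\grS_0(n)^2$ over such $n$ is $O(XY^{\eps-1})$. Lemma \ref{sing0} then gives $E(X;Y)\ll XY^{\eps-1}L^4+X^{1/2}$, and the proof of Theorem \ref{t1} is complete.

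We turn to Corollary \ref{c2}. One has $z(n)\le n^{1/2}$, and $R(n;Y)=0$ whenever $z(n)>Y$. Theorem \ref{t1} with $\eps<1-\gamma$ therefore shows that the eligible $n\in(X/2,X]$ contribute
$$\ll XL^{\gamma/2}\sum_{j\ge0}2^{j(\gamma+\eps-1)}\ll XL^{\gamma/2},$$
and the upper bound follows on summing dyadically. There are $O(\rho X)$ sums of two squares up to $X$, and so only $O(cX)$ eligible $n\le X$ have $z(n)\le cL^{1/2}$. A small fixed value of $c$ gives the lower bound.

\section{The minor arcs: sieving and sampling}
From now on we suppose that $Y\le L$, so that $N\le L^2$. Fix $\sigma\in(0,1)$, put $B=L^\sigma$, and take $X$ large in terms of $\sigma$. Implicit constants may depend on $\sigma$. Let $\calS$ be the set of natural numbers having no prime factor $p\equiv3\mmod4$ with $p>L^{10}$. Our goal is a large values estimate for an arbitrary bounded function supported on $\calS$. In this section all intervals consist of integers, and for $1\le x\le X$ we write
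$$\calA_x=\{u\in[1,2N]:x+u\in\calS\}.$$

Given $G:[1,2N]\to[0,\infty)$ and $k\in\dbN$, we say that $x$ is \emph{$k$-regular for $G$} if each of the level sets $\calU=\{u:G(u)>s\}$, with $s\ge0$, satisfies
\begin{equation}\label{reg}
|\calA_x\cap\calU|\le k+\rho Bk^{1/2}|\calU|.
\end{equation}

\begin{lemma}\label{sieve}
For every $G$ and every $k\in\dbN$, at most $8NXB^{-k/2}$ integers $x\in[1,X]$ fail to be $k$-regular for $G$.
\end{lemma}

\begin{proof}
We claim that a given set of $k$ elements of $[1,2N]$ is contained in $\calA_x$ for at most
\begin{equation}\label{7.2}
4X(Ck\rho^2\log L)^{k/2}
\end{equation}
values of $x$, where $C$ is absolute. Put $y=X^{1/(4k)}$. If $y\le L^{10}$, then the claim is trivial with $C\ge40$. Otherwise, note that such an $x$ avoids $k$ distinct residue classes modulo each prime $p\equiv3\mmod4$ in $(L^{10},y]$. Give each squarefree product $d$ of these primes the weight $\prod_{p|d}k/(p-k)$. The total weight is $\prod_p(1-k/p)^{-1}$, and the weighted mean of $\log d$ is
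$$\sum_p\frac{k\log p}p\le k\log y=\tfrac14L.$$
Thus at least half of the weight lies on $d\le X^{1/2}$. The arithmetic large sieve \cite[Theorem 7.14]{IK} bounds the number of $x$ by $2X$ divided by the weight of these $d$, and hence by $4X\exp(-k\sum_p1/p)$. Mertens' estimate for this progression now gives \eqref{7.2}.

Fix a non-empty set $\calU\subseteq[1,2N]$. By \eqref{7.2},
$$\sum_{x\le X}\binom{|\calA_x\cap\calU|}k\le4X(3|\calU|/k)^k(Ck\rho^2\log L)^{k/2}.$$
Each $x$ violating \eqref{reg} contributes at least $(\rho Bk^{1/2}|\calU|/k)^k$ to the left hand side. The number of such $x$ is therefore at most $4X(9CB^{-2}\log L)^{k/2}\le4XB^{-k/2}$. Since $G$ has at most $2N$ non-empty level sets, the lemma follows.
\end{proof}

The factor $k^{1/2}$ in \eqref{reg} is the price of sieving $k$ numbers simultaneously. In return the exceptional set is exponentially small in $k$, and so very many functions $G$ may be treated at once.

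\begin{lemma}\label{key}
Let $1\le Q\le\rho NB^{-11}$, and let $K$ be a kernel satisfying
\begin{equation}\label{hyp}
\|K\|_\infty\le BQ/N,\quad\|K\|_2^2\le BQ/N\quad\text{and}\quad\sup_\alpha|\widehat K(\alpha)|^2\le B/Q.
\end{equation}
Let $w:\dbZ\to[-1,1]$ be supported on $\calS$. Then $|w*K(n)|<\rho B^{-2}$ for all $n\in(X/2,X]$, with $O(XB^{17}Q^{-1/2})$ exceptions.
\end{lemma}

\begin{proof}
Put
$$Z=\lceil B^{17}NQ^{-1/2}\rceil,\quad\Delta=\rho B^{-3},\quad a_0=\rho B^2N\quad\text{and}\quad k_0=\lceil12/\sigma\rceil.$$
We may suppose that $Z\le N$, for otherwise there is nothing to prove. The letter $\calZ$ will denote a set of $Z$ elements of $(N,2N]$, and we write
$$G_\calZ(u)=Z^{-1}\sum_{t\in\calZ}K(t-u).$$
By Parseval's identity and \eqref{hyp},
\begin{equation}\label{l2}
\|G_\calZ\|_2^2\le B/(QZ).
\end{equation}
A \emph{signed set} is a set $\calT\subseteq[1,2N]$ together with signs $\eta_u=\pm1$ for $u\in\calT$. To it we attach the set $\calZ(\calT)$ of the $Z$ points $t\in(N,2N]$ at which $\sum_{u\in\calT}\eta_uK(t-u)$ is largest, ties being broken in favour of smaller $t$. This definition does not involve $x$.

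Call $x$ \emph{good} if it has the following two properties.
\begin{enumerate}
\item[(i)] It is $k_0$-regular for the constant function $1$, and for $u\mapsto K(t-u)^2$ whenever $N<t\le2N$.
\item[(ii)] It is $k_0(|\calT|+1)$-regular for $|G_{\calZ(\calT)}|$, for every signed set $\calT$.
\end{enumerate}
There are at most $(4N)^j$ signed sets of size $j$, and $B^{k_0/2}\ge L^6$. By Lemma \ref{sieve}, the number of $x\le X$ that are not good is
\begin{equation}\label{bad}
\ll N^2XL^{-6}+NX\sum_{j\ge0}(4N)^jL^{-6(j+1)}\ll XL^{-2}.
\end{equation}

Fix a good $x$. Integrating \eqref{reg} over $0\le s\le\max G$ for the functions in (i), and noting that $Q/N\le\rho$, we obtain
\begin{equation}\label{win}
|\calA_x|\le a_0\quad\text{and}\quad\sum_{u\in\calA_x}K(t-u)^2\le\rho B^3Q/N\quad(N<t\le2N).
\end{equation}
For $a\ge0$, define
$$\Gamma(a)=\max\Bigl\{\sum_{u\in\calA}|G_\calZ(u)|:\ \calA\subseteq\calA_x,\ |\calA|\le a,\ |\calZ|=Z\Bigr\}.$$
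We claim that
\begin{equation}\label{rec}
\Gamma(a)\le\Gamma\bigl(k_0(2aB^{-1}+1)\bigr)+4\Delta\quad(0<a\le a_0).
\end{equation}

Choose $\calA$ and $\calZ$ attaining $\Gamma(a)$, and choose signs with $\eta_uG_\calZ(u)=|G_\calZ(u)|$. Then $\Gamma(a)$ is the average over $\calZ$ of
$$\Phi(t)=\sum_{u\in\calA}\eta_uK(t-u).$$
Form a random signed set $\calT$ by retaining each element of $\calA$, with its sign, independently with probability $\varpi=B^{10}Q/(\rho N)\le B^{-1}$. Put
$$\Phi'(t)=\varpi^{-1}\sum_{u\in\calT}\eta_uK(t-u).$$
For $N<t\le 2N$, the difference $\Phi'(t)-\Phi(t)$ is a sum of independent variables of mean zero. By \eqref{hyp}, each has modulus at most $\varpi^{-1}BQ/N\le\Delta/B$. By \eqref{win}, the total variance is at most $\varpi^{-1}\rho B^3Q/N=\Delta^2/B$. Bernstein's inequality therefore shows that $|\Phi'(t)-\Phi(t)|>\Delta$ with probability at most $2\exp(-B/3)$. By Markov's inequality, $|\calT|>2\varpi a$ with probability at most $\frac12$. Since $2N\exp(-B/3)<\frac12$, we may fix $\calT$ so that
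$$|\calT|\le2\varpi a\quad\text{and}\quad|\Phi'(t)-\Phi(t)|\le\Delta\quad(N<t\le2N).$$
The average of $\Phi'$ over $\calZ(\calT)$ is at least its average over $\calZ$. Hence the average of $\Phi$ over $\calZ(\calT)$ is at least $\Gamma(a)-2\Delta$. Writing $G=|G_{\calZ(\calT)}|$ and $\calU_s=\{u:G(u)>s\}$, we deduce that
\begin{equation}\label{lay}
\Gamma(a)-2\Delta\le\sum_{u\in\calA}G(u)=\int_0^\infty|\calA\cap\calU_s|\d s.
\end{equation}

Let $k=k_0(|\calT|+1)$. Then $k\le k_0(2aB^{-1}+1)$, and since $\varpi a_0=B^{12}Q$ we also have $k\le B^{14}Q$. The integral of $\min\{k,|\calA\cap\calU_s|\}$ is the sum of the $k$ largest values of $G$ on $\calA$ (or of all of them, if $|\calA|<k$), and so is at most $\Gamma(k)$. As for the excess, property (ii) and \eqref{l2} give
$$|\calA\cap\calU_s|-k\le\rho B^8Q^{1/2}\cdot\frac B{QZs^2}\le\frac\rho{B^8Ns^2}.$$
The excess is also at most $a_0$, and so it contributes to \eqref{lay} at most
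$$\int_0^\infty\min\Bigl\{\rho B^2N,\frac\rho{B^8Ns^2}\Bigr\}\d s=2\Delta.$$
This confirms \eqref{rec}.

Now put $a_{j+1}=k_0(2a_jB^{-1}+1)$ for $j\ge0$. We have $B^{13}\le a_0\le L^4$ and $B^{k_0}\ge L^{12}$, so that $a_j\le a_0$ for all $j$, and $a_{k_0}\le2k_0$. Trivially $\Gamma(2k_0)\le2k_0BQ/N\le\Delta$. Thus $k_0$ applications of \eqref{rec} yield
$$\Gamma(a_0)\le(4k_0+1)\Delta<\rho B^{-2}.$$

For every $\calZ$, the average of $w*K(x+t)$ over $t\in\calZ$ equals $\sum_{u\in\calA_x}w(x+u)G_\calZ(u)$, and so has modulus less than $\rho B^{-2}$. Considering the two signs separately, we see that $|w*K(x+t)|\ge\rho B^{-2}$ for fewer than $2Z$ values $t\in(N,2N]$. Each $n\in(X/2,X]$ has exactly $N$ expressions $n=x+t$ with $1\le x\le X$ and $N<t\le2N$. By \eqref{bad}, the number of exceptional $n$ is therefore $O(XZ/N+XL^{-2})$, and the lemma follows.
\end{proof}

\section{The minor arcs: decomposing the microsquare}
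It remains to split $\kappa$ into kernels to which Lemmata \ref{var} and \ref{key} apply. In the spirit of Bourgain \cite{Bou}, we do so according to the size of the denominators. For $1\le Q\le Y/2$, define the kernel
$$\kappa_Q(x)=N^{-1}v(x/N)\sum_{q\le Q}b_q(x),\quad\text{where}\quad b_q(x)=\sums_aq^{-1}S(q,a)e(-ax/q).$$

\begin{lemma}\label{dec}
When $1\le Q\le Y/2$, one has
$$\|\kappa_Q\|_\infty\ll Y^\eps Q/N,\quad\|\kappa_Q\|_2^2\ll Q/N\quad\text{and}\quad\sup_\alpha|\widehat\kappa(\alpha)-\widehat\kappa_Q(\alpha)|\ll Y^\eps Q^{-1/2}.$$
\end{lemma}

\begin{proof}
By orthogonality, $\sum_{q|l}b_q(x)$ is the number of solutions of $z^2\equiv x\mmod l$, which is $O(l^\eps(l,x))$. M\"obius inversion gives $b_q(x)\ll q^\eps(q,x)$. The first bound follows, since $\sum_{q\le Q}(q,x)\ll Qx^\eps$. The second is immediate from \eqref{ls1}.

For the third, Poisson summation shows that
\begin{equation}\label{8.1}
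\widehat\kappa_Q(\alpha)=\sum_{q'\le Q}\ \sum_{\substack{a'\in\dbZ\\ (a',q')=1}}\frac{S(q',a')}{q'}\,\widehat v(N(\alpha-a'/q')).
\end{equation}
Choose a reduced fraction $a/q$ with $q\le Y$ and $|\alpha-a/q|\le1/(qY)$. The error term in \eqref{kap} is then $O(Y^{\eps-1/2})$. The main term there is $O(Q^{-1/2})$ if $q>Q$, and is one of the terms of \eqref{8.1} if $q\le Q$. Every other fraction in \eqref{8.1} satisfies
$$|\alpha-a'/q'|\ge\frac1{qq'}-\frac1{qY}\ge\frac1{2q'Y}.$$
Those with $V\le q'<2V$ are spaced at least $1/(4V^2)$ apart. Since $\widehat v(\gamma)\ll|\gamma|^{-2}$, they contribute
$$\ll V^{-1/2}\sum_{j\ge0}(Y/V+jY^2/V^2)^{-2}\ll V^{3/2}Y^{-2}.$$
The sum of this over dyadic $V\le Y$ is $O(Y^{-1/2})$, and the proof is complete.
\end{proof}

We now prove Theorem \ref{t2}. Take $\sigma\le\delta/12$, so that $Y\le\rho NB^{-11}$, and put
$$Q_0=\tfrac12(\rho N)^{2/3}.$$
The hypothesis $Y\le L$ ensures that $Q_0\le Y/2$. Let $Q_j=2^jQ_0$, and choose $J\ll\log L$ with $Y/4<Q_J\le Y/2$. Then
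\begin{equation}\label{8.2}
\kappa=\kappa_{Q_0}+\sum_{j=0}^JK_j,
\end{equation}
where $K_j=\kappa_{Q_{j+1}}-\kappa_{Q_j}$ for $j<J$, and $K_J=\kappa-\kappa_{Q_J}$.

We treat the first term in mean square. By \eqref{kap} and Lemma \ref{dec}, we may apply Lemma \ref{var} to $\kappa_{Q_0}$ with $\theta\ll Y^\eps Q_0^{-1/2}$. Thus
$$\sum_n|f*\kappa_{Q_0}(n)-\grS(n)|^2\ll XQ_0(\rho N)^{-1}+XY^\eps Q_0^{-1}\ll X(\rho N)^{-1/3}.$$
Lemma \ref{sing} with $T=Y$ now shows that
\begin{equation}\label{8.3}
f*\kappa_{Q_0}(n)\gg(\log L)^{-1}
\end{equation}
for all but $O(X(\rho N)^{-1/3}(\log L)^2)$ eligible $n\in(X/2,X]$.

For the other terms we first trim $f$. Call $m\in[1,X]$ \emph{irregular} if $|f(m)|>B/\rho$, or if $f(m)\ne0$ and $m\notin\calS$. Lemma \ref{mom} with $j\ge10/\sigma$ shows that there are $O(XL^{-10})$ integers of the first kind. Those of the second kind are sums of two squares, and hence are divisible by $p^2$ for some $p>L^{10}$, so they too number $O(XL^{-10})$. We discard the $O(XL^{-8})$ integers $n$ for which $[n-N,n]$ contains an irregular integer. Put $w(m)=\rho B^{-1}f(m)$ when $m\in[1,X]$ is not irregular, and $w(m)=0$ otherwise. Then $w$ is supported on $\calS$ and bounded by $1$, and for the remaining $n$ we have $f*K_j(n)=B\rho^{-1}\,w*K_j(n)$.

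Lemma \ref{dec}, together with the bounds for $\kappa$ recorded in \S2, shows that $K_j$ satisfies \eqref{hyp} with $Q=Q_j$. By Lemma \ref{key}, therefore,
\begin{equation}\label{8.4}
\sum_{j=0}^J|f*K_j(n)|\le(J+1)B^{-1}=o((\log L)^{-1})
\end{equation}
for all but $O(XB^{17}Q_0^{-1/2})$ of the remaining $n$.

When both \eqref{8.3} and \eqref{8.4} hold, it follows from \eqref{8.2} that $f*\kappa(n)>0$. On recalling \eqref{imp}, we conclude that
$$E(X;Y)\ll XB^{17}(\rho N)^{-1/3}=XY^{-2/3}(\log X)^{1/6+17\sigma}.$$
Since $\sigma$ may be taken arbitrarily small, this proves Theorem \ref{t2}.

\begin{thebibliography}{99}
\bibitem{Bou} J. Bourgain, \emph{On $\Lambda(p)$-subsets of squares}, Israel J. Math. \textbf{67} (1989), 291--311.
\bibitem{Bur} D. A. Burgess, \emph{On character sums and $L$-series. II}, Proc. London Math. Soc. (3) \textbf{13} (1963), 524--536.
\bibitem{Est} T. Estermann, \emph{An asymptotic formula in the theory of numbers}, Proc. London Math. Soc. (2) \textbf{34} (1932), 280--292.
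\bibitem{GT} B. Green and T. Tao, \emph{Linear equations in primes}, Ann. of Math. (2) \textbf{171} (2010), 1753--1850.
\bibitem{Hoo} C. Hooley, \emph{On the intervals between numbers that are sums of two squares}, Acta Math. \textbf{127} (1971), 279--297.
\bibitem{HR} P. Humphries and M. Radziwi{\l}{\l}, \emph{Optimal small scale equidistribution of lattice points on the sphere, Heegner points, and closed geodesics}, Comm. Pure Appl. Math. \textbf{75} (2022), 1936--1996.
\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, American Mathematical Society, 2004.
\bibitem{KW} D. J. Kleitman and K. J. Winston, \emph{On the number of graphs without $4$-cycles}, Discrete Math. \textbf{41} (1982), 167--172.
\bibitem{Lin} Yu. V. Linnik, \emph{Ergodic properties of algebraic fields}, Springer, 1968.
\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Multiplicative number theory I. Classical theory}, Cambridge University Press, 2007.
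\bibitem{Pis} G. Pisier, \emph{Remarques sur un r\'esultat non publi\'e de B. Maurey}, S\'eminaire d'Analyse Fonctionnelle 1980--1981, Exp. V, \'Ecole Polytechnique, 1981.
\bibitem{SZ} Y.-C. Sun and L. Zhao, \emph{The optimal scale in Linnik's microsquare problem for almost all integers}, arXiv:2609.13894.
\bibitem{Vau} R. C. Vaughan, \emph{The Hardy--Littlewood method}, 2nd edition, Cambridge University Press, 1997.
\bibitem{Woo} T. D. Wooley, \emph{On Linnik's conjecture: sums of squares and microsquares}, Int. Math. Res. Not. (2014), no. 20, 5713--5736; arXiv:1302.1454.
\end{thebibliography}
\end{document}
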